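\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\quot}{/\!\!/}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Hdg}{{\rm Hdg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Character varieties of K\"ahler groups and algebraic tori]{Character varieties of K\"ahler groups, algebraic tori and $G$--Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M35, 32Q15, 53C26}
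\keywords{K\"ahler group, character variety, $G$--Higgs bundle, deformation retraction, variation of Hodge structure}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a compact K\"ahler manifold, let $G$ be a connected complex reductive group, and let $Z$ be an irreducible component of $\Hom(\Gamma,G)\quot G$. We prove that the action of $\C^*$ on $Z$ by scaling Higgs fields extends continuously to $\C$ if and only if $Z$ deformation retracts to its locus of variations of Hodge structure, and that this happens if and only if the normalization of $Z$ is a finite quotient of an algebraic torus. Such a component need not contain any unitary or virtually solvable representation. We also prove that $Z$, or the whole character variety, deformation retracts to its unitary locus if and only if the two have the same total Betti number. Both results come from a sharp inequality, valid on every component: the energy of a Higgs field minus the energy of its eigenvalues lies between the least and the greatest energy of a variation of Hodge structure in that component.
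\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex reductive group $G$ with a maximal compact subgroup $K$. For a finitely presented group $\Gamma$, the character variety $\cR_\Gamma(G):=\Hom(\Gamma,G)\quot G$ contains the compact subset $\cR_\Gamma(K):=\Hom(\Gamma,K)/K$, which we call its unitary locus.

Suppose that $\Gamma$ is the fundamental group of a compact connected K\"ahler manifold $X$. The points of $\cR_\Gamma(G)$ then correspond to polystable $G$--Higgs bundles $(F_G,\theta)$ on $X$ \cite{Hi,Co,Si,BG}, and $\C^*$ acts on them by scaling $\theta$. The fixed points are the complex variations of Hodge structure. They form the \emph{Hodge locus}, and the unitary locus is the part of it where $\theta=0$.

A strong deformation retraction of $\cR_\Gamma(G)$ to $\cR_\Gamma(K)$ exists for free groups \cite{FL1}, abelian groups \cite{FL2,PS}, nilpotent groups \cite{Be} and free products of nilpotent groups \cite{FL3}. It does not exist for hyperbolic surface groups and non-abelian $G$ \cite{BF1,FGN}. Biswas and Florentino \cite{BF2} constructed one for virtually nilpotent K\"ahler groups, by proving that the action of $\C^*$ extends to an action of $\C$. Their key point is that $F_G$ is then always pseudostable, and they asked which other manifolds have this property. For projective $X$ with nilpotent $\Gamma$, it is shown in \cite{B+} that the component of the trivial representation is, up to normalization, the quotient of an algebraic torus by the Weyl group.

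Here we allow $\Gamma$ to be any K\"ahler group, and we determine exactly when the action extends, for each $G$ and one component at a time. Let $W$ be any union of irreducible components of $\cR_\Gamma(G)$, or more generally any closed subvariety preserved by $S^1\subset\C^*$. We prove that \emph{the action of $\C^*$ on $W$ extends continuously to $\C$ if and only if $W$ admits a strong deformation retraction to its Hodge locus, if and only if the normalization of every irreducible component of $W$ is a finite quotient of an algebraic torus} (Theorem \ref{thm:main}). The last condition refers only to the affine variety $W$. The phenomenon is not confined to solvable monodromy: Example \ref{ex} gives a two-dimensional component with these properties which contains no unitary and no virtually solvable representation.

For the unitary locus we obtain a numerical criterion. We prove that \emph{$W$ admits a strong deformation retraction to $W\cap\cR_\Gamma(K)$ if and only if these two spaces have the same total Betti number} (Theorem \ref{thm:unitary}). In particular, an abstract homotopy equivalence between them forces a retraction. It is also equivalent to ask that each irreducible component be a torus quotient as above and contain one unitary representation. This contains the theorem of \cite{BF2} and answers the question raised there (Remark \ref{rem:BF}).

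The main tool compares the energy $E=\int_X|\theta|^2$ with the spectral energy $\Esp=\int_X\sum_a|\lambda_a|^2$, where the $\lambda_a$ are the eigenvalues of $\theta$. If $W^\Hdg$ is the Hodge locus of $W$, then
\[
\min_{W^\Hdg}E\;\le\;E-\Esp\;\le\;\max_{W^\Hdg}E
\]
everywhere on $W$, whether or not $W$ retracts, and both bounds are attained (Theorem \ref{thm:ineq}). A prototype of the upper bound is Wolf's estimate on Teichm\"uller space \cite{Wo}. The proof is a maximum principle which combines the scaling flow with the flows of the Hitchin system. When the two bounds coincide, we show that regular functions on $W$ restrict to trigonometric polynomials on a general Hitchin fiber, and this produces the algebraic torus.

The hyperk\"ahler geometry that we use, including the roles of $E$ as a moment map and as a K\"ahler potential, is due to Hitchin \cite{Hi}, and to Fujiki \cite{Fu} in higher dimension; see \cite{Ve} for singular hyperk\"ahler varieties. Section 2 derives it in the form we need. The use of the nilpotent cone to obstruct retractions appears, for curves, in \cite{FGN}.

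\section{K\"ahler groups and harmonic $G$--bundles}

Throughout, $X$ is a compact connected K\"ahler manifold, $\Gamma=\pi_1(X,x_0)$ and $\cR=\cR_\Gamma(G)$. Varieties are reduced and carry the Euclidean topology. We fix an embedding $G\subset\GL_n(\C)$ such that $G$ is closed under adjoints and $K=G\cap{\rm U}(n)$. We also fix generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$ and closed embeddings $\cR\subset G^r\quot G\subset\C^N$. The letter $C$ denotes various constants.

\subsection{Energy and the Hitchin map}

Let $P$ be a smooth principal $K$--bundle on $X$. A connection on the associated $G$--bundle can be written as $D=\nabla+\psi$, where $\nabla$ is a connection on $P$ and $\psi=\theta+\theta^*$ is self-adjoint, with $\theta$ of type $(1,0)$. We call $D$ \emph{harmonic} if it is flat and $\nabla^*\psi=0$.

We use the following facts from non-abelian Hodge theory \cite{Co,Si,BG}. Monodromy is a bijection from isomorphism classes of harmonic pairs $(P,D)$ to $\cR$. A harmonic connection satisfies
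\begin{equation}\label{eq:hit}
F_\nabla+[\theta,\theta^*]=0,\qquad d_\nabla\theta=0,\qquad\theta\wedge\theta=0,
\end{equation}
and it is determined up to isomorphism by the polystable $G$--Higgs bundle $(F_G,\theta)$ defined by $\nabla^{0,1}$ and $\theta$. For $t\in\C^*$, the pair $(F_G,t\theta)$ also comes from a harmonic connection, which is $\nabla+t\theta+\bar t\theta^*$ if $|t|=1$. This defines an action of $\C^*$ on the set $\cR$. We will prove its continuity where we need it.

The Hitchin map is
\[
h=(h_1,\dots,h_n):\cR\longrightarrow B:=\bigoplus_{k=1}^nH^0(X,{\rm Sym}^k\Omega^1_X),\qquad h_k=\tr\theta^k .
\]
It is equivariant when $\C^*$ acts on the $k$-th summand with weight $k$. At $x\in X$, the components of $\theta$ commute and have joint eigenvalues $\lambda_1,\dots,\lambda_n\in\Omega^1_{X,x}$. Using the Hilbert--Schmidt norm on matrices, put
\[
E:=\int_X|\theta|^2,\qquad\Esp:=\int_X\sum_a|\lambda_a|^2 .
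\]
By Schur's inequality $\Esp\le E$. Equality holds if and only if $\theta$ is \emph{normal}, meaning that $\theta(e)$ is a normal matrix for every tangent vector $e$.

We can write $\Esp=\sigma\circ h$, where $\sigma:B\to\R$ is continuous, positive away from $0$, and satisfies $\sigma(t\cdot b)=|t|^2\sigma(b)$. To define $\sigma(b)$, take the $n$ numbers whose power sums are $b_k(e,\dots,e)$, add their squared moduli, average over unit vectors $e\in T^{1,0}_xX$, multiply by $\dim X$, and integrate over $X$.

\begin{lemma}\label{lem:est}
For all $z\in\cR$ we have
\begin{gather}
\sup_X|\theta|^2\le CE,\qquad E-\Esp\le C\sqrt E,\label{eq:est1}\\
\log(1+\|z\|)\le C(1+\sqrt E),\qquad\sqrt E\le C\bigl(1+\log(1+\|z\|)\bigr).\label{eq:est2}
\end{gather}
The action of $S^1$ on $\cR$ is continuous, and $E$ and $h$ are continuous and proper.
\end{lemma}

\begin{proof}
In an orthonormal frame $(e_a)$, the Bochner formula for harmonic maps gives
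\[
{\rm div}\grad|\psi|^2\;\ge\;C^{-1}\sum_{a,b}\bigl|[\psi(e_a),\psi(e_b)]\bigr|^2-C|\psi|^2 .
\]
The mean value inequality yields the first estimate. By integration, the commutators have $L^2$ norm at most $C\sqrt E$. For an $n\times n$ matrix $M$ with eigenvalues $\mu_a$, Henrici's inequality \cite{He} says that $|M|^2-\sum|\mu_a|^2\le C\,|[M,M^*]|$. Applying it to the components of $\theta$ and integrating completes the proof of \eqref{eq:est1}.

The holonomy of $D$ along a fixed loop has norm at most $C\exp(C\sup|\psi|)$, which gives the first half of \eqref{eq:est2}. For the second half, choose $\rho$ over $z$ minimizing $\sum_j(|\rho(\gamma_j)|^2+|\rho(\gamma_j)^{-1}|^2)$. By Kempf--Ness theory \cite{Sc}, $\rho$ is reductive and the minimum is bounded on bounded subsets of $\cR$. The minimum is a semialgebraic function of $z$, so it has polynomial growth. Lift a triangulation of $X$ to the universal cover, send its vertices equivariantly into the $\rho(\Gamma)$--orbit of the base point of $G/K$, and extend by geodesic coning. The resulting equivariant map has Lipschitz constant at most $C(1+\log(1+\|z\|))$. As harmonic maps minimize energy, \eqref{eq:est2} follows.

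By \eqref{eq:hit}, \eqref{eq:est1}, Uhlenbeck compactness and elliptic regularity, a sequence of harmonic connections of bounded energy has a subsequence which converges smoothly up to isomorphism (compare \cite[Lemma 2.8]{Si}). With \eqref{eq:est2}, this shows that the monodromy bijection is a homeomorphism. The continuity statements follow, and properness follows from the estimates.
\end{proof}

\subsection{Invariant subvarieties}

By an \emph{invariant subvariety} we mean a nonempty closed algebraic subset $W\subset\cR$ preserved by $S^1$. Its \emph{Hodge locus} $W^\Hdg$ is the fixed point set of $S^1$.

On a hyperk\"ahler manifold with complex structures $I$, $J$, $IJ$, we write $\omega_I=\langle I\cdot,\cdot\rangle$, and similarly for the other two. The form $\Omega=\omega_J+i\omega_{IJ}$ is holomorphic symplectic for $I$. The metric is Ricci-flat, so it is real analytic, and all three complex structures induce the same real analytic structure.

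\begin{proposition}\label{prop:strata}
An invariant subvariety $W$ is a finite disjoint union of connected, smooth, locally closed, $\C^*$--invariant subvarieties, called strata. The $L^2$ metric on a stratum $S$ is hyperk\"ahler, with $J$ the complex structure of the variety $S$. Moreover:
\begin{enumerate}
\item[(a)] $t=e^{i\alpha}$ acts isometrically, with $t^*I=I$ and $t^*J=\cos\alpha\,J-\sin\alpha\,IJ$.
\item[(b)] $E$ is smooth on $S$. The vector field $\xi=\frac12\grad E$ generates the action of $e^s$, $s\in\R$, and $I\xi$ generates that of $S^1$.
\item[(c)] The symmetric endomorphism $A=\frac12{\rm Hess}\,E$, which is the covariant derivative of $\xi$, satisfies $AI=IA$ and $AJ+JA=J$.
\item[(d)] $t^*\Omega=t\Omega$ for all $t\in\C^*$. The map $h$ is $I$--holomorphic, and $|dh_k|\le CE^{(k-1)/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write a tangent vector to the affine space of all connections as $\beta-\beta^*+\varphi+\varphi^*$, where $\beta$ and $\varphi$ are the variations of $\nabla^{0,1}$ and $\theta$. The norm $\|\beta\|^2+\|\varphi\|^2$ and the operators
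\[
I(\beta,\varphi)=(i\beta,i\varphi),\qquad J(\beta,\varphi)=(i\varphi^*,-i\beta^*)
\]
define a flat hyperk\"ahler structure, in which $J$ multiplies the variation of $D$ by $i$. The circle acts by $(\beta,\varphi)\mapsto(\beta,t\varphi)$. It commutes with the gauge group of $P$ and satisfies the formulas in (a).

The hyperk\"ahler moment map of the gauge group consists of the contractions of $F_\nabla+[\theta,\theta^*]$ and $\nabla^{0,1}\theta$ with the K\"ahler form, so it vanishes on harmonic connections. Hence a tangent vector to a family of harmonic connections pairs to zero with gauge directions under all three K\"ahler forms. Call its projection orthogonal to the gauge directions its \emph{horizontal part}. This part is orthogonal to $Du$ and to $JDu=D(iu)$ for every infinitesimal gauge transformation $u$. So it is the harmonic representative of the Kodaira--Spencer class in $H^1(\Gamma,\mathfrak g)$.

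Partition $\cR$ into the finitely many locally closed subsets $\cR_{(L)}$ on which the centralizer of a reductive representative is conjugate to a given group $L$. This centralizer is the complexification of the stabilizer of $D$ in the gauge group, so $\cR_{(L)}$ is $S^1$--invariant. Luna's slice theorem for $G^r$ \cite{Lu} has two consequences. First, $\cR_{(L)}$ lifts locally to holomorphic families of reductive representations with centralizer exactly $L$. Second, the differential of the quotient map embeds $H^1(\Gamma,\mathfrak g)^L$ in $\C^N$.

Let $Y\subset\cR_{(L)}$ be a locally closed $S^1$--invariant subvariety, and lift a small neighborhood $U$ of a smooth point of $Y$ to such a family $\rho_y$. We may assume that $L$ is closed under adjoints. The $\rho_y$ take values in the centralizer $H$ of $L$, and we solve the harmonic metric equation within $H$. The kernel and cokernel of its linearization consist of constant sections that are central in $H$. They do not depend on $y$, and the tension field is always $L^2$--orthogonal to them. So the implicit function theorem gives a smooth family $D_y$, $y\in U$, of harmonic connections with constant stabilizer.

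For $t\in S^1$, the family $t\cdot D_y$ has the same stabilizer, and the horizontal parts of its tangent vectors are the images under $t$ of those of $D_y$. Its Kodaira--Spencer map is therefore injective, with $L$--invariant values. Thus $y\mapsto t\cdot y$ is a smooth immersion of $U$ in $\C^N$, and it is a homeomorphism onto an open subset of $Y$. A complex variety is nonsingular wherever it is a smooth real submanifold \cite[\S2]{Mi}. We conclude that $S^1$ preserves the smooth locus of $Y$ and acts smoothly on it. Starting from $W\cap\cR_{(L)}$ and $\cR_{(L)}\setminus W$, and passing repeatedly to singular loci, we partition both $W$ and $\cR\setminus W$ into connected smooth $S^1$--invariant strata.

Identify the tangent spaces of a stratum $S$ with the spaces of horizontal parts. These vary smoothly because the stabilizer is constant. They are preserved by $J$, hence by every $t^*J$, hence by $I$. The three K\"ahler forms on $S$ are closed, being locally the pullbacks of constant forms under $y\mapsto D_y$. By \cite[Lemma 6.8]{Hi}, $S$ is hyperk\"ahler, and (a) holds.

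The generator of the circle action on $S$ is $(0,i\theta)-Du$ for some $u$. Define $\xi$ to be $-I$ times this generator, so $\xi=(0,\theta)+IDu$. For a horizontal tangent vector $\eta$ we get $2\langle\xi,\eta\rangle=2\langle(0,\theta),\eta\rangle=dE(\eta)$. The vector $IDu$ is the infinitesimal action of the complex gauge transformation $iu$ on the Higgs bundle. Integrating these gauge transformations, we see that the Higgs bundle at time $s$ on an integral curve of $\xi$ is isomorphic to $(F_G,e^s\theta)$. In particular, for each $z\in\cR$, the stratum containing $e^s\cdot z$ is a locally constant function of $s$. So the strata are $\C^*$--invariant, and (b) holds.

The Killing field $I\xi$ has covariant derivative $IA$. Differentiating (a) gives $[IA,I]=0$ and $[IA,J]=IJ$, which is (c). By (a), $t^*\Omega=t\Omega$ for $|t|=1$. This extends to $\C^*$, whose action is $I$--holomorphic by (a) and (b). Finally, $dh_k(\beta,\varphi)=k\tr(\theta^{k-1}\varphi)$ is $I$--linear. Using the $L^1$ norm on the finite-dimensional space $B$, we obtain the bound in (d) from \eqref{eq:est1}.
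\end{proof}

Strata have even complex dimension. Each irreducible component of $W$ is the closure of a stratum, so it is again an invariant subvariety. In particular, every union of irreducible components of $\cR$ is invariant.

\begin{lemma}\label{lem:hodge}
Let $W$ be an invariant subvariety.
\begin{enumerate}
\item[(i)] $W^\Hdg$ is nonempty, is fixed by $\C^*$, and lies in the compact set $W\cap h^{-1}(0)$. The maximum and minimum of $E$ on $W\cap h^{-1}(0)$ are attained on $W^\Hdg$.
\item[(ii)] $E$ is constant on each connected component of $W^\Hdg$.
\item[(iii)] The stabilizer in $S^1$ of a point of $W\setminus W^\Hdg$ has order at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hodge locus is the zero set of $\xi$, and $dE(\xi)=2|\xi|^2$. So an extremum of $E$ on a $\C^*$--invariant set is a fixed point. Applying this to the minimum on $W$, and to $W\cap h^{-1}(0)$, gives (i). In each stratum the fixed set is a submanifold on which $dE=0$. Hence $E(W^\Hdg)$ is countable, which gives (ii).

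For (iii) we follow \cite[Lemma 4.1]{Si}. If $\zeta\in S^1$ fixes $z$, then the associated rank $n$ holomorphic bundle has an automorphism $f$ with $f\theta=\zeta\theta f$. The Higgs field maps the generalized $\mu$--eigenbundle of $f$ to the generalized $\zeta\mu$--eigenbundle. If $\zeta$ has order greater than $n$, these strings of eigenvalues do not close up, so the bundle has a grading for which $\theta$ has degree one. The Higgs vector bundle is then isomorphic to all of its rescalings. So $E(e^s\cdot z)$ is constant, and $\xi(z)=0$.
\end{proof}

\section{Energy of $G$--Higgs bundles and variations of Hodge structure}

We first show that the Hitchin functions commute on every stratum. The reason is that their brackets would otherwise grow too fast.

\begin{lemma}\label{lem:poisson}
On a stratum $S$, the components of $h$ Poisson commute with respect to $\Omega$. In particular, $dh$ has rank at most $\frac12\dim S$.
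\end{lemma}

\begin{proof}
Let $f$ and $g$ be linear coordinates of $h_k$ and $h_l$. As $\Omega$ has weight one,
\[
\{f,g\}(t\cdot z)=t^{k+l-1}\{f,g\}(z).
\]
By \eqref{eq:est1}, $E(t\cdot z)=O(t^2)$ as $t\to+\infty$. Since $\Omega$ is parallel, Proposition \ref{prop:strata}(d) gives $|\{f,g\}(t\cdot z)|\le C|df||dg|=O(t^{k+l-2})$. Hence $\{f,g\}(z)=0$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\sigma'$ be a smooth positive function on $B\setminus\{0\}$ with $\sigma'(t\cdot b)=t^2\sigma'(b)$ for $t>0$, and put $q=\sigma'\circ h$. Let $u:(0,\infty)\to\R$ be smooth, and let $S$ be a stratum. If $u''<0$, then $E-u(q)$ has no local maximum on $S\setminus h^{-1}(0)$. If $u''>0$, then it has no local minimum there.
\end{lemma}

\begin{proof}
Let $z$ be a critical point with $h(z)\ne0$, so that $\xi(z)\ne0$. Since $dE=u'(q)\,dq$ at $z$, there is a complex linear form $\ell$ on $B$ such that $dE=d\,{\rm Re}(\ell\circ h)$ at $z$. The holomorphic Hamiltonian vector field of $\ell\circ h$ is $-J\grad{\rm Re}(\ell\circ h)$, and its value at $z$ is $-2J\xi$. Its complex orbit through $z$ is an $I$--holomorphic curve tangent to $J\xi$. By Lemma \ref{lem:poisson}, $q$ is constant on this curve. A holomorphic curve in a K\"ahler manifold is minimal, and $A$ commutes with $I$. So the Laplacian of $E-u(q)$ along the curve is, at $z$, a positive multiple of
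\[
\kappa:=\langle AJ\xi,J\xi\rangle=|\xi|^2-\langle A\xi,\xi\rangle .
\]

Next consider $f(s)=E(e^s\cdot z)-u(e^{2s}q(z))$. We have $0=f'(0)=2|\xi|^2-2qu'(q)$, and therefore
\[
f''(0)=4\langle A\xi,\xi\rangle-4qu'(q)-4q^2u''(q)=-4\kappa-4q^2u''(q).
\]
At a local maximum, $\kappa\le0$ and $f''(0)\le0$, which forces $u''(q)\ge0$. At a local minimum, all three inequalities are reversed.
\end{proof}

\begin{theorem}\label{thm:ineq}
Let $W\subset\cR_\Gamma(G)$ be an invariant subvariety. For every $z\in W$,
\[
\min_{W^\Hdg}E\;\le\;E(z)-\Esp(z)\;\le\;\max_{W^\Hdg}E ,
\]
and both bounds are attained.
\end{theorem}

\begin{proof}
Fix $0<\delta<1/2$. By approximating $\sigma$ on a sphere in $B$ and extending by homogeneity, we find $\sigma'$ as in Lemma \ref{lem:max} with $(1-\delta)\sigma\le\sigma'\le(1+\delta)\sigma$. The function $q=\sigma'\circ h$ extends continuously by zero over $h^{-1}(0)$. Put
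\[
u_+(x)=(1+3\delta)x+\delta\sqrt x,\qquad u_-(x)=(1-\delta)x-\delta\sqrt x .
\]
By Lemma \ref{lem:est}, $E\to\infty$ and $\Esp/E\to1$ at infinity in $W$. Since $(1+3\delta)(1-\delta)>1$, the function $E-u_+(q)$ attains a maximum on $W$. A maximum point is a local maximum on its own stratum, and $u_+''<0$, so it lies in $h^{-1}(0)$ by Lemma \ref{lem:max}. Lemma \ref{lem:hodge}(i) now gives $E-u_+(q)\le\max_{W^\Hdg}E$ on $W$.

Likewise, since $(1-\delta)(1+\delta)<1$, the function $E-u_-(q)$ attains a minimum. As $u_-''>0$, we get $E-u_-(q)\ge\min_{W^\Hdg}E$. Now let $\delta\to0$. The bounds are attained because $\Esp$ vanishes on $W^\Hdg$.
\end{proof}

\section{Algebraic tori and components of character varieties}

In this section, $Z$ is an irreducible invariant subvariety of dimension $d=2m>0$, and $S$ is its open stratum. The other strata have dimension at most $d-2$. We write the algebraic torus $(\C^*)^d$ as $T=\C^d/2\pi\Z^d$, with characters $w\mapsto e^{ik\cdot w}$, $k\in\Z^d$.

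\begin{proposition}\label{prop:torus}
Suppose that $E-\Esp$ is equal to a constant $c$ on $Z$. Then $S$ is flat, there is a finite surjective morphism $\Phi:T\to Z$, and the action of $\C^*$ on $Z$ extends to a continuous action of the multiplicative monoid $\C$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Hessian of $E$.} The function $E-c$ is homogeneous of degree two, so
\begin{equation}\label{eq:xi}
|\xi|^2=E-c .
\end{equation}
Let $S^*\subset S$ be the dense open set where $dh$ has maximal rank, and let $V=\ker dh$ on $S^*$. Then $\dim V\ge m$ by Lemma \ref{lem:poisson}. The function $E=c+\sigma\circ h$ is locally pulled back from the leaf space of the holomorphic foliation $V$. So $V$ lies in the kernel of its Levi form for $I$, which means that $A=0$ on $V$. By Proposition \ref{prop:strata}(c), $A=1$ on $JV$. Therefore $\dim V=m$, $JV=V^\perp$, and $A$ is the orthogonal projection onto $JV$. By continuity, $A$ is a projection of complex rank $m$ on all of $S$.

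\emph{Step 2: a family of compact tori.} The set $Z\setminus S^*$ is a countable union of $I$--complex manifolds on which $h$ has rank less than $m$; for the smaller strata this is Lemma \ref{lem:poisson}. Its image in $B$ has $2m$--dimensional Hausdorff measure zero, whereas $h(S^*)$ has positive measure. So some nonempty fiber of $h|_Z$ lies in $S^*$, and this fiber is compact. Apply the Liouville--Arnold theorem near one of its connected components. We obtain embeddings
\[
j_b:\R^d/2\pi\Z^d\longrightarrow S^*,
\]
depending real analytically on $b$ in a ball $U\subset\R^d$, which parametrize the nearby components of fibers. Under $j_b$, the Hamiltonian vector fields of the functions $\ell\circ h$, $\ell\in B^*$, become the constant vector fields. We take $U$ so small that $E$ is bounded on these tori.

The field $-2J\xi$ is the $\omega_J$--Hamiltonian field of $E$, which is a function of $b$ alone. So $J\xi$ corresponds under $j_b$ to a constant vector $v(b)\in\R^d$, and $IJ\xi$ corresponds to a constant vector $v'(b)$.

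We claim that the vectors $v(b)$, $b\in U$, span $\R^d$. The form $\lambda=\iota_\xi\omega_{IJ}$ is a primitive of $\omega_{IJ}$, and the tori are Lagrangian for $\omega_{IJ}$. So the periods of $\lambda$ are action coordinates, and the classes $[j_b^*\lambda]$ fill an open subset of $H^1(\R^d/2\pi\Z^d,\R)$. But $\lambda=\iota_{J\xi}\omega_I$. Averaging over translations shows that $[j_b^*\lambda]$ is the contraction of $v(b)$ with the class $[j_b^*\omega_I]$, which does not depend on $b$. This proves the claim.

\emph{Step 3: Fourier series.} For $\alpha\in\R$ and $x>0$, consider the map $p\mapsto xe^{i\alpha}\cdot j_b(p)$. By Proposition \ref{prop:strata}(a), for $x=1$ it identifies $J\xi$ with
\[
v(\alpha,b):=\cos\alpha\;v(b)-\sin\alpha\;v'(b).
\]
The action of $x$ multiplies $\omega_J$ by $x$ and $dE$ by $x^2$. So for general $x$ it identifies $J\xi$ with $x\,v(\alpha,b)$, while $\xi$ corresponds to $x\,\partial/\partial x$.

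Let $\tau$ be a regular function on $Z$. The Cauchy--Riemann equation $d\tau(J\xi)=i\,d\tau(\xi)$ says that the $k$-th Fourier coefficient $a$ of $\tau(xe^{i\alpha}\cdot j_b(p))$ satisfies $\partial a/\partial x=(k\cdot v(\alpha,b))\,a$. Hence
\begin{equation}\label{eq:fourier}
\tau\bigl(xe^{i\alpha}\cdot j_b(p)\bigr)=\sum_{k\in\Z^d}a_k(\alpha,b)\,e^{x\,k\cdot v(\alpha,b)}\,e^{ik\cdot p},
\end{equation}
where the $a_k$ are real analytic on $\R\times U$. By \eqref{eq:est2}, the left side is bounded by $e^{C(1+x)}$, uniformly in $\alpha$, $b$ and $p$. Letting $x\to\infty$, we find that $k\cdot v(\alpha,b)\le C$ whenever $a_k(\alpha,b)\ne0$.

If $a_k$ is not identically zero, it is nonzero on a dense set, so this inequality holds on all of $\R\times U$. Taking $\alpha=0$ and $\alpha=\pi$ gives $|k\cdot v(b)|\le C$ for all $b$. By Step 2, only finitely many $k$ satisfy this. Thus the sum \eqref{eq:fourier} is finite.

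Fix $b$, and write $j=j_b$ and $v=v(b)$. By \eqref{eq:fourier}, the assignment $\tau\mapsto\sum_ka_k(0,b)e^{ik\cdot w}$ is an algebra homomorphism $\C[Z]\to\C[T]$. It defines a morphism $\Phi:T\to Z$ with
\begin{equation}\label{eq:Phi}
\Phi(p-ixv)=x\cdot j(p)\qquad(p\in\R^d,\ x>0).
\end{equation}
As $V\cap JV=0$, the map $\Phi$ is a local biholomorphism at the points $p-iv$. Hence it is dominant, and $T':=\Phi^{-1}(S)$ is Zariski open and dense. The compact torus $\R^d/2\pi\Z^d$ is Zariski dense in $T$, so it contains a point $p_0\in T'$. Letting $x\to0$ in \eqref{eq:Phi} shows that $E=c$ at $z_0:=\Phi(p_0)$. By \eqref{eq:xi}, $z_0$ is a fixed point lying in the open stratum $S$.

\emph{Step 4: flatness.} Linearize the circle action at $z_0$. Its weights are the eigenvalues of $A$, so there are $I$--holomorphic coordinates $(z',z'')\in\C^m\times\C^m$ in which $t\cdot(z',z'')=(z',tz'')$ for $0<|t|\le1$. The smooth function $E-c$ is multiplied by $|t|^2$, so it is a Hermitian form in $z''$ with coefficients depending on $z'$. By Step 1 it is positive definite near $z'=0$. We regard it as a metric on a holomorphic vector bundle over the $z'$--space, with curvature $\Theta$.

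In a frame which is normal at a given $z'$, its Levi form is the direct sum of $|dz''|^2$ and the form $-\langle\Theta z'',z''\rangle$ on the $z'$--directions. This Levi form has rank $m$ everywhere, so $\Theta=0$. After a holomorphic change of frame we have $E-c=|z''|^2$.

Put $\omega'=\frac i2\partial\bar\partial E=\langle IA\cdot,\cdot\rangle$. Both $\omega_I$ and $\omega'$ have Lie derivative $2\omega'$ along $\xi$. So $\omega_I-\omega'$ is invariant under $z''\mapsto tz''$. Letting $t\to0$, we see that it is pulled back from the $z'$--space. Thus near $z_0$ the metric is a product whose second factor is flat and tangent to ${\rm im}\,A$. The curvature operators of $S$ annihilate ${\rm im}\,A$ and commute with $J$, so they also annihilate $J({\rm im}\,A)=\ker A$. Hence $S$ is flat near $z_0$, and everywhere by analyticity.

\emph{Step 5: finiteness of $\Phi$.} The covariant derivative of a Killing field on a flat manifold is parallel, so $A$ is parallel. The image of $j$ is a leaf of $\ker A$. It is therefore totally geodesic and flat, and by Bochner's theorem its holomorphic vector fields are parallel. So $j$ is affine in local flat coordinates, and the same holds for its holomorphic extension $\Phi$.

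By analytic continuation on the connected set $T'$, the metric and the tensors $I$ and $A$ pull back to constant tensors, which we extend to $T$. We have $\ker A=\R^d$ and ${\rm im}\,A=i\R^d$. The pullback of $\xi$ has derivative $A$ and vanishes at $p_0$, so it is the field $w\mapsto i\,{\rm Im}\,w$. By \eqref{eq:xi} and continuity,
\[
E(\Phi(w))=c+|{\rm Im}\,w|^2\qquad\text{for all }w\in T,
\]
where the norm is that of the constant metric. Hence $\Phi$ is proper. A proper dominant morphism of affine varieties is finite and surjective.

\emph{Step 6: the action of $\C$.} The space $i\R^d$ is a complex vector space for $I$. Let $\C$ act on $T=(\R^d/2\pi\Z^d)\times i\R^d$ by scalar multiplication on the second factor. On $T'$, the generators of this action are the pullbacks of $\xi$ and $I\xi$. For $w\in T'$, the set of $t\in S^1$ with $\Phi(t\cdot w)=t\cdot\Phi(w)$ is closed. It is also open, since $t\cdot w\in T'$ for such $t$. By density, $\Phi$ is $S^1$--equivariant on $T$, and the formulas of Proposition \ref{prop:strata}(a) hold on $T$.

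Now take any $w\in T$, and let $S'$ be the stratum containing $\Phi(w)$. The iterated singular loci of $\Phi^{-1}(S')$ are $S^1$--invariant, again by \cite[\S2]{Mi}. So $w$ lies in an $S^1$--invariant complex submanifold $Y$ with $\Phi(Y)\subset S'$. Both $TY$ and $d\Phi|_{TY}$ respect $J$. By equivariance they respect every $t^*J$, and hence $I$. Applying $-I$ to the generator of $S^1$, we see that the scaling field of $T$ is tangent to $Y$ and is mapped to $\xi$. Thus $\Phi(e^s\cdot w)=e^s\cdot\Phi(w)$ for small $s$. As $w$ was arbitrary, $s\mapsto e^{-s}\cdot\Phi(e^s\cdot w)$ is locally constant, and $\Phi$ is $\C^*$--equivariant.

Consequently $t\cdot\Phi(w):=\Phi(t\cdot w)$ is well defined for $t\ne0$, and by continuity also for $t=0$. This action of $\C$ is continuous because ${\rm id}\times\Phi:\C\times T\to\C\times Z$ is a proper surjection, hence a quotient map.
\end{proof}

We now prove two converses.

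\begin{lemma}\label{lem:flat}
If $S$ is flat, then $E-\Esp$ is constant on $Z$.
\end{lemma}

\begin{proof}
As above, $A$ is parallel. Write $\xi=\sum_a\xi_a$ with $A\xi_a=a\xi_a$. The covariant derivative of $\xi_a$ along $\xi$ is $a\xi_a$, so
\[
\frac d{ds}(E-\Esp)(e^s\cdot z)=2\sum_ae^{2as}|\xi_a(z)|^2-2e^{2s}\Esp(z).
\]
By Theorem \ref{thm:ineq}, $(E-\Esp)(e^s\cdot z)$ is bounded for $s\in\R$. This forces $\xi=\xi_1$ and $|\xi|^2=\Esp$. Hence $d\Esp=2\langle A\xi,\cdot\rangle=dE$ on $S$, which is connected and dense.
\end{proof}

Let $b(Y)$ denote the total dimension of the rational \v Cech cohomology of a space $Y$. We use Smith's inequality \cite[Ch.~III, \S10]{Br}: if $S^1$ acts continuously, with finitely many isotropy groups, on a finite-dimensional separable metrizable space $Y$, then
\begin{equation}\label{eq:smith}
b(Y^{S^1})\le b(Y).
\end{equation}

\begin{proposition}\label{prop:conv}
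Suppose that there is a finite surjective morphism $\Phi:T\to Z$. Then the normalization of $Z$ is the quotient of an algebraic torus by a finite group of automorphisms of the underlying variety, and $Z^\Hdg$ is connected.
\end{proposition}

\begin{proof}
We first show that $\Phi$ is \'etale on $T'=\Phi^{-1}(S)$. The complement of $T'$ has codimension at least two. So the pullback of the parallel $J$--holomorphic volume form $(\omega_{IJ}+i\omega_I)^m$ equals $f\,dw_1\wedge\dots\wedge dw_d$, with $f$ holomorphic on $T$ and not identically zero.

Since $A+J^{-1}AJ=1$, the function $E$ is a K\"ahler potential for $J$. Hence the continuous function $\phi=E\circ\Phi$ is plurisubharmonic on $T'$, and therefore on $T$. On $T'$, the measure $(dd^c\phi)^d$ is a constant multiple of $|f|^2$ times Lebesgue measure. Lift $\phi$ and $f$ to $\C^d$. By \eqref{eq:est2}, $0\le\phi(w)\le C(1+|w|)^2$. The Chern--Levine--Nirenberg inequality \cite[Ch.~III, \S3]{De} gives
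\[
\int_{|w'-w|<1}|f(w')|^2\;\le\;C\sup_{|w'-w|<2}\phi(w')^d\;\le\;C(1+|w|)^{2d}.
\]
So $f$ is a polynomial. Being periodic, it is a nonzero constant, and $T'\to S$ is a finite \'etale covering.

We have $\pi_1(T')=\pi_1(T)$. After replacing $T$ by an isogenous torus, we may therefore assume that $T'\to S$ is Galois, with group $\Delta$. Since $T$ is the normalization of $Z$ in $\C(T)$, the group $\Delta$ acts on $T$, and $T/\Delta$ is the normalization of $Z$.

The circle action on $S$ lifts to an action on $T'$ of a finite cover of the circle. This action extends continuously to $T$. Indeed, fix a point $(t,w)$ of $S^1\times T$. As $\Phi$ is finite, the preimage of a small neighborhood of $t\cdot\Phi(w)$ is a disjoint union of small neighborhoods of finitely many points. The point $(t,w)$ has arbitrarily small neighborhoods which meet $S^1\times T'$ in a connected set, and such a set is mapped into only one of these pieces. So the action map has a limit at every $(t,w)$, and these limits define the extension.

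The fixed set in $T$ is $\Phi^{-1}(Z^\Hdg)$, which is nonempty. We finish with the argument of Conner and Raymond \cite{CR}. Since there is a fixed point, the action lifts to a circle action on the universal cover $\C^d$. Its fixed set is the full preimage of $Z^\Hdg$, and it has finitely many isotropy groups by Lemma \ref{lem:hodge}(iii). By \eqref{eq:smith} this fixed set is connected. Hence so is $Z^\Hdg$.
\end{proof}

\section{Deformation retractions of invariant subvarieties}

In both theorems below, $W$ may be the whole character variety or any union of its irreducible components.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected K\"ahler manifold with fundamental group $\Gamma$, let $G$ be a connected complex reductive group, and let $W\subset\Hom(\Gamma,G)\quot G$ be an invariant subvariety. The following are equivalent.
\begin{enumerate}
\item The action of $\C^*$ on $W$ extends to a continuous action of the multiplicative monoid $\C$.
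\item $W$ admits a strong deformation retraction to $W^\Hdg$.
\item The Hodge locus of each connected component of $W$ is connected.
\item $E-\Esp$ is locally constant on $W$.
\item The $L^2$ metric is flat on a dense Zariski open subset of $W$.
\item Each irreducible component of $W$ is the image of an algebraic torus under a finite morphism.
\item The normalization of each irreducible component of $W$ is the quotient of an algebraic torus by a finite group.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $0\cdot z\in W^\Hdg$ for all $z$, and $\C$ fixes $W^\Hdg$ pointwise. Restricting the action to $[0,1]$ gives (2), as in \cite{BF2}. Clearly (2) implies (3). If (3) holds, then by Lemma \ref{lem:hodge}(ii) the two bounds of Theorem \ref{thm:ineq} coincide on each connected component, which gives (4).

Assume (4), and apply Proposition \ref{prop:torus} to each irreducible component; components of dimension zero are fixed points and need no argument. We obtain (5) and (6). We also obtain (1), because the extended actions agree on intersections of components by continuity. Lemma \ref{lem:flat} shows that (5) implies (4).

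By Proposition \ref{prop:conv}, (6) implies (7), and the converse is clear. Finally, if (6) holds, the same proposition shows that each irreducible component has connected Hodge locus. By the implication from (3) to (4), $E-\Esp$ is constant on each irreducible component. So (4) holds.
\end{proof}

\begin{theorem}\label{thm:unitary}
Let $X$, $G$ and $W$ be as in Theorem \ref{thm:main}, and put $W_K:=W\cap\cR_\Gamma(K)$. Then $b(W_K)\le b(W)$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $W$ admits a strong deformation retraction to $W_K$.
\item[(b)] $b(W)=b(W_K)$.
\item[(c)] $W^\Hdg=W_K$.
\item[(d)] The Higgs field is normal at every point of $W$.
\item[(e)] The principal bundle $F_G$ is semistable at every point of $W$.
\item[(f)] Each irreducible component of $W$ meets $\cR_\Gamma(K)$, and its normalization is a finite quotient of an algebraic torus.
\end{enumerate}
When they hold, every $F_G$ is polystable, and scaling the Higgs field gives the retraction in {\rm(a)}.
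\end{theorem}

\begin{proof}
By \eqref{eq:smith} and Lemma \ref{lem:hodge}(iii), $b(W^\Hdg)\le b(W)<\infty$. So $W^\Hdg$ has finitely many connected components. By Lemma \ref{lem:hodge}(ii), $W_K=W\cap E^{-1}(0)$ is a union of some of them. Hence
\[
b(W_K)+b(W^\Hdg\setminus W_K)\le b(W).
\]
This proves the inequality, and shows that (b) implies (c). Clearly (a) implies (b).

If (c) holds, Theorem \ref{thm:ineq} gives $E=\Esp$ on $W$, which is (d). Conversely (d) implies (c), since $\Esp$ vanishes on $W^\Hdg$. Given (c) and (d), Theorem \ref{thm:main} and Lemma \ref{lem:hodge}(i) give (a), with the stated retraction, and (f). If (f) holds, then $E-\Esp$ is constant on each irreducible component by Theorem \ref{thm:main}, and it vanishes at a unitary point. So (d) holds.

If (d) holds, then $\nabla$ is flat by \eqref{eq:hit}, so $F_G$ is polystable and (e) holds. Finally, assume (e), and take a point of $W^\Hdg$. As in the proof of Lemma \ref{lem:hodge}(iii), $\ad(F_G)$ has a grading for which $\ad\theta$ has degree one. The bundle $\ad(F_G)$ is semistable of degree zero \cite[Proposition 2.10]{AB}, so its graded pieces have degree zero. The grading thus gives a filtration by Higgs subbundles of degree zero, with zero Higgs field on the successive quotients. The adjoint Higgs bundle is polystable, so this filtration splits and $\ad\theta=0$. Then $\theta$ is both central and nilpotent, so $\theta=0$. This proves (c).
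\end{proof}

\begin{remark}\label{rem:BF}
If a reductive representation has virtually solvable image, the identity component of its Zariski closure is a torus. On a finite \'etale cover of $X$, its harmonic bundle is an orthogonal sum of flat line bundles, so its Higgs field is normal. Thus Theorem \ref{thm:unitary} contains \cite[Theorems 4.1 and 4.2]{BF2}.

In \cite[Remark 4.3]{BF2} it is asked for which $X$ every pseudostable $G$--Higgs bundle with vanishing characteristic classes has a pseudostable underlying bundle. This holds exactly when $W=\cR_\Gamma(G)$ satisfies the conditions of Theorem \ref{thm:unitary}, and so it depends only on $\Gamma$ and $G$. Indeed, it implies (e). Conversely, the adjoint Higgs bundle of any representation is filtered by subbundles whose successive quotients are summands of the adjoint Higgs bundle of its semisimplification. Under (d), the bundles underlying these summands are unitary flat, so the adjoint bundle is pseudostable.
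\end{remark}

The next example shows that Theorem \ref{thm:main} also applies to components that are far from unitary or solvable. The idea of applying middle convolution to local systems induced from an elliptic curve comes from Lam and Litt \cite{LL}.

\begin{example}\label{ex}
Let
\[
\Gamma=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1^{12},\ \gamma_2^{12},\ \gamma_3^{12},\ (\gamma_1\gamma_2\gamma_3)^{12}\rangle .
\]
This cocompact Fuchsian group is the orbifold fundamental group of $\Sigma/Q$, for a compact Riemann surface $\Sigma$ and a finite group $Q$. It is a K\"ahler group: take $X=(\Sigma\times Y)/Q$, where $Y$ is a simply connected projective manifold with a free action of $Q$, as constructed by Serre.

Put $s(x)=\left(\begin{smallmatrix}0&x\\x^{-1}&0\end{smallmatrix}\right)$ and $\zeta=e^{2\pi i/3}$. Apply the middle convolution ${\rm MC}_\zeta$ \cite{Ka,DR} to the triples $(s(1),s(x),is(y))$, where $(x,y)\in(\C^*)^2$. Katz's formulas for local monodromy show that the result is a triple $(M_1,M_2,M_3)$ in $\GL_4(\C)$, where the following matrices are semisimple with the indicated eigenvalues:
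\begin{gather*}
M_1,\,M_2:\ (-\zeta,1,1,1),\qquad M_3:\ (i\zeta,-i\zeta,1,1),\\
M_1M_2M_3:\ (i\zeta,-i\zeta,\zeta,\zeta).
\end{gather*}
These conditions define an open and closed subset $W\subset\cR_\Gamma(\GL_4(\C))$. Its dimension at irreducible representations is $6+6+10+10-30=2$.

The construction in \cite{DR} is algebraic in families with fixed local conjugacy classes. It preserves irreducibility, and ${\rm MC}_{\zeta^{-1}}$ inverts it on irreducible triples. So we obtain a morphism $(\C^*)^2\to W$ through which the traces $x+x^{-1}$ and $y+y^{-1}$ factor. It is therefore finite, and its image $Z$ is an irreducible component. By Theorem \ref{thm:main}, $\C$ acts on $Z$ and retracts it to $Z^\Hdg$.

The component $Z$ contains no unitary representation. For unitary matrices we would have $|\tr(M_1M_2M_3)-\tr M_3|\le2|1+\zeta|=2$, whereas the left side equals $|2\zeta-2|=2\sqrt3$. So $E-\Esp$ is a positive constant on $Z$. By Remark \ref{rem:BF}, no representation in $Z$ has virtually solvable image.
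\end{example}

\begin{remark}
The results apply also to the fundamental group of a connected normal compact K\"ahler space $Y$. Let $X\to Y$ be a K\"ahler resolution. Then $\cR_{\pi_1(Y)}(G)$ is the closed subvariety of $\cR_{\pi_1(X)}(G)$ given by the reductive representations that are trivial on the fibers. For such a representation, the pluriharmonic map is constant on each lifted fiber, by the maximum principle. So $\psi$ vanishes along paths in the fibers, and this subvariety is invariant.
\end{remark}

\end{document}
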